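\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\def\R{\mathbb R}\def\T{\mathbb T}\def\E{\mathbb E}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\F{\mathcal F}\def\A{\mathcal A}\def\I{\mathcal I}\def\K{\mathcal K}\def\LL{\mathcal L}
\def\CC{\mathsf C}\def\one{\mathbf 1}\def\eps{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\title{Large deviations and gradient structure for reaction-diffusion with decay, beyond critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random walkers on a lattice that react by the law of mass action, with order one particles per site and no exclusion. For every bimolecular network in detailed balance, and for association reactions of any order, we prove a full dynamical large-deviation principle in every dimension. The rate functional is the energy-dissipation functional of the Wasserstein--cosh gradient structure. No growth condition is imposed, and from dimension three on the reaction rates need not be integrable along paths of finite cost. If the network has conservation laws, we assume that particles decay and are replenished at a rate that may be any negative power of the system size. This rate does not appear in the limit.
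\end{abstract}

\section{Introduction}

\subsection{On the origin of gradient structures for reaction and diffusion}

The large deviations of a reversible particle system select a free energy and a dissipation mechanism, and hence a gradient structure for its hydrodynamic equation. This was found for independent Brownian particles in \cite{ADPZ}, extended in \cite{DLR,EMR}, and formulated for reversible Markov processes in \cite{MPR}. Peletier, Renger and Veneroni \cite{PRV} took a first step towards chemistry. They let the particles decay or change type, and derived a variational formulation of the resulting linear reaction-diffusion equations. Their method rests on the independence of the particles, and they asked how far the link with gradient flows extends.

Most reactions couple particles. Gradient structures for nonlinear reaction-diffusion systems go back to \cite{Mielke}. For well-mixed reactions, large deviations select a dissipation of cosh type \cite{MPPR}, and its combination with the Wasserstein dissipation was derived formally in \cite{Renger,MSW}. Rigorous large-deviation results with space are known for exclusion dynamics, where densities are bounded \cite{JLV,BL,LT}, and for one species at high density \cite{FGL}. The closest analytic work is that of Heinze, Mielke and Stephan \cite{HMS}. They prove convergence of deterministic lattice gradient systems, and a chain rule, under growth conditions tied to the exponent $1+2/d$.

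That exponent is the integrability provided by finite entropy and entropy production. It equals $5/3$ in three dimensions, so the elementary reaction $A+B\rightleftharpoons C+D$ is already supercritical. In this paper we derive the gradient structure from the particles without such a restriction.

\subsection{Variational formulation}

Consider $n$ species on the torus $\T^d$, with diffusion constants $D_i>0$, and finitely many reactions $\alpha_r\rightleftharpoons\beta_r$, where $\alpha_r,\beta_r\in\mathbb N_0^n$. Put
\[
\gamma_r=\beta_r-\alpha_r,\quad \Gamma q=\sum_r\gamma_rq_r,\quad k_r^+(c)=\kappa_r^+c^{\alpha_r},\quad k_r^-(c)=\kappa_r^-c^{\beta_r},\quad m_r=\sqrt{k_r^+k_r^-},
\]
with $\kappa_r^\pm>0$. The macroscopic equation is
\begin{equation}\label{eq:pde}
\partial_tc_i=D_i\Delta c_i+\sum_r\gamma_{ri}\bigl(k_r^+(c)-k_r^-(c)\bigr).
\end{equation}
We assume detailed balance: $k_r^+(\omega)=k_r^-(\omega)$ for some $\omega\in(0,\infty)^n$ and all $r$. Write $|\alpha|=\sum_i\alpha_i$, and orient the reactions so that $|\beta_r|\le|\alpha_r|$. We assume that each reaction is
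\[
\text{an \emph{association}, }|\beta_r|\le1\text{ and }\alpha_r\text{ arbitrary},\qquad\text{or an \emph{exchange}, }|\alpha_r|=|\beta_r|=2.
\]
This covers every reaction with at most two molecules on each side. Let $p=\max(2,\max_r|\alpha_r|)$.

With $s(x|y)=x\log(x/y)-x+y$, the free energy is $\F(c)=\F(c|\omega)$, where $\F(c|\bar c)=\int\sum_is(c_i|\bar c_i)$. For currents $J_i$ and net reaction fluxes $q_r$ define
\begin{gather*}
a(c,J,q)=\sum_i\Bigl(\frac{|J_i|^2}{4D_ic_i}+D_i|\nabla\sqrt{c_i}|^2\Bigr)+\sum_r\Bigl(\CC(q_r|m_r)+\bigl(\sqrt{k_r^+}-\sqrt{k_r^-}\bigr)^2\Bigr),\\
\CC(q|m)=\sup_{\zeta\in\R}\bigl[q\zeta-2m(\cosh\zeta-1)\bigr].
\end{gather*}
The first term in each bracket is the dissipation potential. The second is its dual, evaluated at $-\frac12D\F$. Let $\Omega=[0,T]\times\T^d$, and write $\iint$ for the integral over $\Omega$.

\begin{defn}\label{def:adm}
A triple $(c,J,q)$ is \emph{admissible} if $t\mapsto c_t\ge0$ is narrowly continuous, $\sup_t\F(c_t)<\infty$, $\sqrt{c_i}\in L^2(0,T;H^1)$, $\iint a<\infty$, and
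\begin{equation}\label{eq:ce}
\Bigl[\int\varphi\,b(c)\Bigr]_0^T=\iint b(c)\,\partial_t\varphi+\sum_iJ_i\cdot\nabla\bigl(\varphi\,\partial_ib(c)\bigr)+\varphi\,Db(c)\cdot\Gamma q
\end{equation}
for all $b\in C_c^\infty(\R^n)$ and $\varphi\in C^1(\Omega)$. We let $\A(c)$ be the infimum of $\iint a$ over the admissible triples with first entry $c$.
\end{defn}

Equation \eqref{eq:ce} is $\partial_tc+\div J=\Gamma q$ in the renormalised sense of Fischer \cite{Fischer}. To see why we renormalise, take a network of exchanges, $d\ge3$, and $c=\omega f$, where $f$ solves the heat equation from $f_0=|x|^{-1-d/2}$. Then $\A(c)<\infty$, but $\iint k_r^\pm(c)=\infty$.

\subsection{From microscopic model to large deviations}

The particles live on the lattice torus of mesh $1/N$, and $\eta_i(x)$ is the number of particles of species $i$ at $x$. Each of them jumps to each neighbouring site at rate $D_iN^2$. At each site, reaction $r$ occurs forwards and backwards at the rates
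\[
k_r^+[\eta]=\kappa_r^+\eta(x)^{\underline{\alpha_r}},\qquad k_r^-[\eta]=\kappa_r^-\eta(x)^{\underline{\beta_r}},
\]
where the powers are falling factorials. In addition, each particle decays at a rate $\lambda_N\ge0$, and species $i$ is created at each site at rate $\lambda_N\omega_i$. We assume $\lambda_N\to0$; decay at a fixed rate can be included in the network. The empirical measure $\pi^N_t=N^{-d}\sum_x\eta_t(x)\delta_x$ is a random element of the Skorokhod space of paths of finite measures, with the narrow topology on measures.

\begin{theo}\label{theo:main}
Let $d\ge1$, and let the initial occupation numbers be independent Poisson variables with means $\bar c_i(x)$, where $\bar c$ is continuous and positive. Assume that
\begin{equation}\tag{D}
\text{the $\gamma_r$ span $\R^n$,}\qquad\text{or}\qquad\lambda_N\ge N^{-A_0}\text{ for some }A_0<\infty .
\end{equation}
Then $\pi^N$ satisfies the large-deviation principle with speed $N^d$ and good rate functional
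\begin{equation}\label{eq:rate}
\F(c_0|\bar c)+\tfrac12\F(c_T)-\tfrac12\F(c_0)+\A(c),
\end{equation}
taken to be $+\infty$ unless $c$ is part of an admissible triple. The upper bound holds without \textup{(D)}.
\end{theo}

The first alternative in (D) says that the network has no conservation law, as when all species decay. The second allows any network in our class. If $\lambda_N=N^{-A_0}$ with $A_0>d$, then with probability tending to one not a single extra decay or creation takes place before time $T$.

\subsection{From large deviations to gradient flow}

The last three terms of \eqref{eq:rate} form the energy-dissipation functional. By contraction onto two times they give an exact counterpart of the time-discrete functionals in \cite{PRV}. They also characterise the solutions of \eqref{eq:pde}. Let
\[
\LL(c,J,q)=\sum_i\frac{|J_i+D_i\nabla c_i|^2}{4D_ic_i}+\sum_r\ \min_{j^+-j^-=q_r}\bigl[s(j^+|k_r^+)+s(j^-|k_r^-)\bigr].
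\]

\begin{prop}\label{prop:chain}
Every admissible triple satisfies $\frac12\F(c_T)-\frac12\F(c_0)+\iint a=\iint\LL$. In particular the left-hand side is non-negative, and it vanishes if and only if $J_i=-D_i\nabla c_i$ and $q_r=k_r^+-k_r^-$, in which case $c$ is a renormalised solution of \eqref{eq:pde}.
\end{prop}

\subsection{Overview of this work}

Each half of Theorem~\ref{theo:main} needs a way to discard high densities.

For the upper bound (Section~\ref{sec:upper}), the occupation numbers are too noisy to be renormalised directly. We cut off where the screened Newtonian potential of the particles is large. Below the cutoff, Hardy's inequality controls the quadratic reaction rates. The motion of the cutoff is controlled by a trace inequality of Maz'ya and Verbitsky \cite{MV}. A different, multiscale approach to integrability was developed for zero-range processes in \cite{GH}.

For the lower bound (Section~\ref{sec:lower}), an arbitrary path of finite cost must be approximated by regular ones. The action is not convex, and we have no uniqueness theory for the controlled equation such as \cite{FG} provides for scalar diffusion. Instead we truncate the path at a level $M$, which leaves a source term. For a well-chosen $M$ between two small powers of $N$, the source has mass $o(1/\log N)$. Decay and creation supply it at a price $O(\log N)$ per particle, however small the power $\lambda_N$ is.

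Section~\ref{sec:background} collects the tools, and Section~\ref{sec:discussion} describes what remains open.

\section{Background}\label{sec:background}

\subsection{The action}

The function $\CC$ is jointly convex, one-homogeneous, and non-increasing in $m$. For $0\le t\le1$ and $\zeta\ge0$,
\begin{gather}
\CC(tq|t^2m)\le\CC(q|m),\qquad \CC(q|m')\le\CC(q|m)+|q|\log_+(m/m'),\label{eq:C1}\\
|q|\le C\bigl(\CC(q|m)+\sqrt{m\,\CC(q|m)}\bigr),\qquad \CC(q|m)\ge|q|\zeta-me^\zeta.\label{eq:C2}
\end{gather}
The inequalities \eqref{eq:C1} follow from $\cosh t\zeta-1\le t^2(\cosh\zeta-1)$ and $|\partial_m\CC|\le|q|/m$. The inequalities \eqref{eq:C2} follow from the definition. The minimum in $\LL$ is attained at $j^\pm=\frac12(\sqrt{q^2+4m^2}\pm q)$. Direct computation gives
\begin{equation}\label{eq:La}
\LL(c,\pm J,\pm q)=a\pm\tfrac12\Bigl(\sum_iJ_i\cdot\nabla\log c_i+\sum_rq_r\,\gamma_r\cdot\log\frac c\omega\Bigr)
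\end{equation}
where $a<\infty$, terms with zero flux being read as zero. The identity $\LL(c,J,q)+\LL(c,-J,-q)=2a$ holds everywhere.

For a density or a configuration we write $\sigma=1+\sum_ic_i$ or $\sigma=1+\sum_i\eta_i$. We fix a smooth $\vartheta:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$.

\subsection{Large deviations}

Let $\nu$ be the product Poisson measure with means $\omega$, and let $\PP$ be the law of the process started from $\nu$. With each transition we record the jump or reaction that caused it. Decay and creation are counted among the associations. By detailed balance, $\PP$ is stationary and invariant under time reversal.

Under $\PP$ we prove exponential tightness, and upper and lower bounds for small neighbourhoods of each path, with the rate
\[
\I(c)=\tfrac12\F(c_0)+\tfrac12\F(c_T)+\A(c).
\]
This gives Theorem~\ref{theo:main} for $\bar c=\omega$ \cite[Th.~4.1.11, Lem.~1.2.18]{DZ}. For general $\bar c$ the law has density $\exp N^d\bigl(\langle\pi_0^N,\log(\bar c/\omega)\rangle-\int\sum_i(\bar c_i-\omega_i)+o(1)\bigr)$ with respect to $\PP$. The exponent is continuous in $\pi_0^N$ and has all exponential moments, so Varadhan's lemma turns $\I$ into \eqref{eq:rate}.

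On the lattice we write $\int f=N^{-d}\sum_xf(x)$, and $\Delta$ is the lattice Laplacian. We put $|\nabla f|^2(x)=\frac12N^2\sum_{y\sim x}(f_y-f_x)^2$, so that $\Delta f^2=2f\Delta f+2|\nabla f|^2$. An inequality $w\le K'-K\Delta$ means that $\int w\phi^2\le K'\int\phi^2+K\int|\nabla\phi|^2$ for all $\phi$.

Let $\mathcal E_B=\{\sup_t\int\sigma\log\sigma\le B\}$. Then
\begin{equation}\label{eq:EB}
\lim_{B\to\infty}\limsup_NN^{-d}\log\PP(\mathcal E_B^c)=-\infty.
\end{equation}
Indeed, by reversibility and Cauchy--Schwarz, the probability of visiting a set $U$ is at most $N^C\nu(U)^{1/2}$, and $\exp(\frac12\sigma\log\sigma)$ has finite Poisson expectation. On $\mathcal E_B$ the occupation numbers are uniformly integrable.

Let $\mathcal Q(A,B)$ be the set of conditioned laws $\QQ=\PP(\cdot|E)$ with $E\subset\mathcal E_B$ and $\PP(E)\ge e^{-AN^d}$. We write $\E$ for expectation under $\QQ$. Constants $C$ may depend on $A,B,T,d$ and the network. We use the following notation.
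\begin{itemize}
\item For a function $\zeta$ of time and transition, $\Sigma(\zeta)$ is $N^{-d}$ times its sum over the transitions that occur. $\K(\zeta)$ is $N^{-d}$ times its rate-weighted sum over the transitions that are currently possible.
\item $\Sigma_r^\pm(f)$ is $N^{-d}$ times the sum of $f(t,x,\eta)$ over the forward or backward events of reaction $r$. Here $\eta$ is the configuration after a forward event, or before a backward one.
\item If $w(t,\xi)$ is a lattice function for each configuration $\xi$, then $\langle w\rangle_i=\int\eta_i(x)\,w(t,\eta-e_{x,i})(x)$, where $\eta-e_{x,i}$ has one particle removed. We put $\langle w\rangle=\sum_i\langle w\rangle_i$.
\end{itemize}

\begin{lem}\label{lem:ineq}
Let $\QQ\in\mathcal Q(A,B)$.
\begin{enumerate}
\item[(i)] For bounded $\psi$ and $\zeta$,
\[
\E\Bigl[\int\sum_i\bigl(\psi_i\eta_{0,i}-\omega_i(e^{\psi_i}-1)\bigr)+\Sigma(\zeta)-\int_0^T\K(e^\zeta-1)\,dt\Bigr]\le A,
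\]
and the same holds for the reversed trajectory.
\item[(ii)] If $|\zeta|\le\Lambda$ and $\zeta$ changes sign when the transition is reversed, then
$|\E\Sigma(\zeta)|\le\Lambda A+\Lambda^{-1}\E\int_0^T\K(\zeta^2)\,dt$.
\item[(iii)] If $0\le f\le1$ and $K>0$, then $\E\Sigma_r^\pm(f)\le A/K+e^K\,\E\iint f\,k_r^-[\eta]$.
\item[(iv)] If $w(t,\xi)\le K'-K\Delta$ for all $t$ and $\xi$, with $K'\ge0$, then
$\E\int_s^t\langle w\rangle_i\le CK+CK'(t-s)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Jensen's inequality, $\E X\le A$ whenever $\E_\PP e^{N^dX}\le1$. The exponential martingale and reversibility give (i). For (ii), average (i) for $\pm\zeta/\Lambda$ with its reversed version, as in \cite{LZ}, and use $\cosh x-1\le x^2$ for $|x|\le1$. For (iii), apply (i) to $Kf$ on the backward events, in both directions of time.

For (iv) we may take $K'=0$, and set $w=0$ outside a finite set of configurations. Let $V=N^dD_i\langle w\rangle_i/K$. For a function $F$ of the configuration put $\phi_\xi(x)=F(\xi+e_{x,i})$. The Poisson identity $\nu(\eta)\eta_i(x)=\omega_i\nu(\eta-e_{x,i})$ gives
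\[
\nu(VF^2)=\frac{N^dD_i\omega_i}{K}\int\nu(d\xi)\int w\,\phi_\xi^2\le N^dD_i\omega_i\int\nu(d\xi)\int|\nabla\phi_\xi|^2 .
\]
The right-hand side is the part of the Dirichlet form of $F$ that comes from jumps of species $i$. The Feynman--Kac bound \cite[App.~1, Lem.~7.2]{KL} therefore gives $\E_\PP\exp\int_s^tV\le1$.
\end{proof}

\subsection{The screened potential}

For $1\le\mu\le N^2$ let $R=\mu(\mu-\Delta)^{-1}$. This is a symmetric, translation-invariant probability kernel $R(x,y)$. Put $\rho=R\sigma\ge1$.

\begin{lem}\label{lem:form}
The following hold for every configuration, with constants independent of $N$ and $\mu$.
\begin{enumerate}
\item[(a)] $\rho_y\le(2d+1)\rho_x$ for $x\sim y$, and $R(\sigma\one_{\rho\le M})\le M$ for all $M$. Moreover $|R(z,x)-R(z,y)|\le\mu N^{-2}$ for $x\sim y$, and $\max R\le C\sqrt\mu/N$.
\item[(b)] If $|h|\le\sigma/\rho$, then $\ \mu\sigma/\rho+|\nabla\rho|^2/\rho^2+|\nabla Rh|^2\le C(\mu-\Delta)$.
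\item[(c)] If $0\le w\le K(\mu-\Delta)$, then $w\le2Rw-2K\Delta$.
\item[(d)] $\pm(w-Rw)\le C\mu^{-1/2}\|w\|_\infty(1-\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first claim follows from $(\mu+2dN^2)\rho_x\ge N^2\rho_y$. The function $R(\sigma\one_{\rho\le M})$ is at most $M$ on $\{\rho\le M\}$ and is annihilated by $\mu-\Delta$ elsewhere, so the maximum principle applies. Summing the equation for $R(z,\cdot)$ over a superlevel set bounds the flux through each of its boundary edges by $\mu$. This is the gradient bound, and the last bound follows because $R(z,\cdot)$ has mass one.

(b) For positive $g$ one has Hardy's inequality $(-\Delta g)/g\le-\Delta$. For $g=\sqrt\rho$ the left-hand side is $\frac\mu2(\sigma/\rho-1)+|\nabla\sqrt\rho|^2/\rho$. With (a) this bounds the first two terms. The third then follows from Lemma~\ref{lem:MV} in the Appendix, applied to $\mu h$.

(c) Use $\phi^2\le2R(\phi^2)+2(\phi-R\phi)^2$. The form $\mu-\Delta$, evaluated at $\phi-R\phi$, equals $\int\phi\,\Delta^2(\mu-\Delta)^{-1}\phi\le\int|\nabla\phi|^2$.

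(d) Apply $\int|f-Rf|\le C\mu^{-1/2}\int|\nabla f|$ to $f=\phi^2$.
\end{proof}

As a first consequence, for $\QQ\in\mathcal Q(A,B)$ and $L,M\ge1$,
\begin{equation}\label{eq:tail}
\E\int_s^t\!\!\int\sigma^2\one_{\{\sigma>L,\,\rho\le M\}}\le CM\,\E\int_s^t\!\!\int\sigma\one_{\{\sigma>L-1\}}+\frac{CM}\mu .
\end{equation}
To see this, let $w=\sigma\one_{\{\sigma>L-1,\,\rho\le M\}}$. The spatial integral on the left is at most $4\langle w\rangle$. By (b) and (c), $w\le2Rw-(CM/\mu)\Delta$. Removing a particle lowers $\rho$ by at most one, so $\langle Rw\rangle\le\int\rho\,\sigma\one_{\{\sigma>L-1,\,\rho\le M+1\}}$. Now apply Lemma~\ref{lem:ineq}(iv) to $w-2Rw$.

\section{The upper bound}\label{sec:upper}

\subsection{A cutoff for the particle system}

For $M\ge3$ put $\delta=1/\log M$, $M'=(2d+1)M$, and $\theta(z)=\vartheta(\delta\log z)^2$. Thus $\theta=1$ on $[1,\sqrt M]$, $\theta=0$ on $[M,\infty)$, and
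\[
|z\theta'|\le C\delta\sqrt\theta,\qquad|z^2\theta''|\le C\delta .
\]
Fix a species $i$ and $G\in C^1(\Omega)$. Define
\begin{gather*}
\Phi(t,\eta)=\int G\,\theta(\rho)\,\eta_i,\qquad h=G\,\theta'(\rho)\,\eta_i,\qquad W=Rh,\\
w=\delta^2\|G\|_\infty^2\one_{\rho\le M'}\frac{|\nabla\rho|^2}{\rho^2}+|\nabla W|^2 .
\end{gather*}
Since $|h|\le C\delta\|G\|_\infty\one_{\rho\le M}\,\sigma/\rho$, Lemma~\ref{lem:form} gives
\begin{equation}\label{eq:w}
w\le C\delta^2\|G\|_\infty^2(\mu-\Delta),\qquad|W|\le C\|G\|_\infty,\qquad\int\sigma|W|\le\int\rho|h|\le C\delta\|G\|_\infty\int\sigma .
\end{equation}
For the middle bound, apply (a) to each of the $O(1/\delta)$ dyadic ranges of $\rho$ below $M$.

Let $Z$ be the following function of a transition. For a jump of species $i$ from $x$ to $y$, it is $\bar\theta\,(G_y-G_x)$, where $\bar\theta$ is the mean of the values of $\theta(\rho)$ at the position of the particle before and after the jump. For other jumps it is zero. For a forward or backward event of reaction $r$ at $x$ it is $\pm\gamma_{ri}G_x\theta(\rho_x)$, with $\rho$ evaluated as in $\Sigma_r^\pm$.

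Below, $\epsilon_M$ denotes quantities that tend to zero as $M\to\infty$ and do not depend on $N,\mu,G$. The symbol $o(1)$ refers to $N\to\infty$ with $M,\mu,G$ fixed.

\begin{lem}\label{lem:incr}
For $\QQ\in\mathcal Q(A,B)$, $s<t$ and $\Lambda\ge\|G\|_\infty$,
\[
\Bigl|\E\Bigl[\Phi(t,\eta_t)-\Phi(s,\eta_s)-\int_s^t\partial_t\Phi-\Sigma(Z\one_{(s,t]})\Bigr]\Bigr|\le\epsilon_M\Lambda+\frac C{\delta\Lambda}\,\E\int_s^t\langle w\rangle+o(1).
\]
\end{lem}

\begin{proof}
Add a particle of species $k$ at $x$ to a configuration $\xi$. By Taylor's formula, $N^d\Phi$ increases by
\begin{equation}\label{eq:add}
\one_{k=i}\,G_x\,\theta\bigl(\rho_x+R(x,x)\bigr)+W_x+o_x ,
\end{equation}
with $\rho$ and $W$ evaluated at $\xi$. By Lemma~\ref{lem:form}(a), the remainder satisfies
\[
|o_x|\le CM\|G\|_\infty\max R,\qquad|o_y-o_x|\le CM\|G\|_\infty\mu N^{-2}\quad(x\sim y).
\]
The same lemma shows that adding the particle changes $W$ and $\nabla W$ by $o(1)$, uniformly. Indeed, it changes $h$ by a function whose absolute sum over the lattice is at most $CM\|G\|_\infty$.

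A jump from $x$ to $y$ therefore changes $N^d\Phi$ by $Z+\zeta$, where $\zeta$ changes sign under reversal and
\[
N^2\sum_{y\sim x}\zeta^2\le Cw(\xi)(x)+o(1).
\]
Here $\xi$ is the configuration of the other particles. Testing the first bound of \eqref{eq:w} on the indicator of a site gives $|\zeta|\le C\delta\Lambda$ for large $N$. Lemma~\ref{lem:ineq}(ii) now bounds $\E\Sigma(\zeta\one_{(s,t]})$ as required.

An exchange does not alter $\sigma$, so it changes $N^d\Phi$ by exactly $Z$. By \eqref{eq:add}, an association event changes it by $Z+O(|W_x|)+o(1)$. For associations $k_r^-[\eta]\le C\sigma$. Hence Lemma~\ref{lem:ineq}(iii) and \eqref{eq:w} give
\[
\E\Sigma_r^\pm(1)\le C,\qquad\E\Sigma_r^\pm(|W|)\le C\Lambda(1/K+e^K\delta).
\]
Take $K=\frac12\log(1/\delta)$.
\end{proof}

\subsection{Exponential tightness}

\begin{lem}\label{lem:tight}
For all $A,\epsilon>0$, $i$ and $G\in C^1(\T^d)$ there is $\tau>0$ such that
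\[
\limsup_NN^{-d}\log\PP\Bigl(\sup_{|t-s|\le\tau}\Bigl|\int G(\eta_{t,i}-\eta_{s,i})\Bigr|>\epsilon\Bigr)\le-A .
\]
\end{lem}

\begin{proof}
Assume $\|G\|_\infty\le1$. By \eqref{eq:EB} we may work on $\mathcal E_B$ for a large $B$. There $|\Phi-\int G\eta_i|\le\int\sigma\one_{\rho>\sqrt M}\le\epsilon_M$, because $\{\rho>\sqrt M\}$ has measure at most $C/\sqrt M$.

Let $\QQ\in\mathcal Q(A,B)$ and $0<t-s\le\tau$. In Lemma~\ref{lem:incr}, estimate $\langle w\rangle$ by \eqref{eq:w} and Lemma~\ref{lem:ineq}(iv). Estimate the jump part of $Z$ by Lemma~\ref{lem:ineq}(ii) with $\Lambda=\sqrt\tau$. Estimate its reaction part by Lemma~\ref{lem:ineq}(iii) and \eqref{eq:tail} with $L=1$. This gives
\[
\Bigl|\E\int G(\eta_{t,i}-\eta_{s,i})\Bigr|\le\epsilon_M+C\delta(1+\mu\tau)+C_G\sqrt\tau+\frac CK+Ce^KM\Bigl(\tau+\frac1\mu\Bigr)+o(1).
\]
Choose $K,M,\mu,\tau$ in this order to make the right-hand side smaller than $\epsilon/4$. The part of $\mathcal E_B$ where the increment exceeds $\epsilon/4$ then has probability below $e^{-AN^d}$, since otherwise we could condition on it. The same holds for the opposite sign.

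Take a union bound over $s,t$ in a grid of mesh $N^{-C'}$. On $\mathcal E_B$ the total transition rate is polynomial in $N$. For large $C'$, the probability that some grid interval contains a fixed positive multiple of $N^d$ transitions is therefore superexponentially small.
\end{proof}

With \eqref{eq:EB}, this gives exponential tightness \cite[Ch.~4]{FK}. It also shows that small neighbourhoods of a discontinuous path have probabilities that decay at an arbitrarily large exponential rate.

\subsection{Proof of the upper bound}

Suppose that every neighbourhood $U$ of a path $c$ satisfies $\limsup N^{-d}\log\PP(\pi^N\in U)>-A$. We must show that $\I(c)\le A$. The path is continuous. Along a subsequence there are laws $\QQ_N\in\mathcal Q(A,B)$ under which $\pi^N$ is surely within $o(1)$ of $c$. Hence $\sup_t\F(c_t)<\infty$, and $\eta_t\to c_t$ weakly in $L^1$. We extend lattice functions as piecewise constant ones, and say that $f^N\to f$ \emph{in mean} if $\E\iint|f^N-f|\to0$. We pass to subsequences freely.

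\medskip\noindent\textbf{Step I -- currents.}
For a vector field $H$, let $\zeta_H=H\cdot(y-x)$ on jumps of species $i$, with $H$ evaluated at the midpoint of the edge. By Lemma~\ref{lem:ineq}(ii), there is $J_i$ with $\iint|J_i|^2/c_i<\infty$ such that
\begin{equation}\label{eq:J}
\E\Sigma(\zeta_H)\to\iint H\cdot J_i
\end{equation}
for continuous $H$. By the same inequality and uniform integrability, \eqref{eq:J} persists for bounded random fields that take the same value on a jump and its reversal and converge in mean.

For smooth $H$, we have $\K(e^{\zeta_H}-1)\to\int D_ic_i(\div H+|H|^2)$. Lemma~\ref{lem:ineq}(i) thus gives $\iint|J_i\pm D_i\nabla c_i|^2/(4D_ic_i)\le A$. In particular,
\begin{equation}\label{eq:fisher}
\iint|\nabla\sqrt{c_i}|^2\le C .
\end{equation}

\medskip\noindent\textbf{Step II -- the cost of the cutoff.}
Fix $\mu,M,G$. Then $\rho$ converges in $L^1$ to $\rho^\mu=\mu(\mu-\Delta)^{-1}\sigma(c)$. We claim that
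\begin{equation}\label{eq:key}
\limsup_N\E\int_0^T\langle w\rangle\le C\delta^2\Bigl(\|G\|_\infty^2+\iint\theta(\rho^\mu)\rho^\mu|\nabla G|^2\Bigr),
\end{equation}
with $C$ independent of $\mu$.

By \eqref{eq:w}, Lemma~\ref{lem:form}(c) and Lemma~\ref{lem:ineq}(iv), we may replace $\langle w\rangle$ by $2\langle Rw\rangle$ at the price $C\delta^2\|G\|_\infty^2$. One particle changes $\nabla\rho$ and $\nabla W$ by $o(1)$. So it suffices to bound $\E\iint\rho\,w(\eta)$, with $M'+1$ in place of $M'$.

Let $\rho_k=R(1+\eta_k)\le\rho$. For fixed $L$, and $L'=(2d+1)L$, the neighbour bound in Lemma~\ref{lem:form}(a) gives
\[
\int\one_{\rho_k\le L}\frac{|\nabla\rho_k|^2}{\rho_k}\le C\int(-\Delta\rho_k)\log(\rho_k\wedge L')=C\mu\int(1+\eta_k-\rho_k)\log(\rho_k\wedge L').
\]
The last expression converges to the same expression for $c_k$. After integration by parts, Jensen's inequality bounds that limit by $C\int|\nabla\sqrt{c_k}|^2$. By \eqref{eq:fisher},
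\begin{equation}\label{eq:rhofisher}
\limsup_N\E\iint\one_{\rho\le L}\frac{|\nabla\rho|^2+|\nabla\rho_i|^2}\rho\le C\qquad\text{for every }L .
\end{equation}
This handles the first term of $w$.

For the second term, let $U=RY$. Multiplying $(\mu-\Delta)U=\mu Y$ by $\rho U$ and using $-\Delta\rho=\mu(\sigma-\rho)$, we find
\begin{equation}\label{eq:energy}
\int\rho|\nabla U|^2+\frac\mu2\int(\rho+\sigma)U^2=\mu\int\rho\,YU .
\end{equation}
In particular $\int\rho(RY)^2\le4\int\rho Y^2$. Split $h=h'+h''$, where
\[
h'=G\theta'(\rho)(\rho_i-1),\qquad h''=G\theta'(\rho)(1+\eta_i-\rho_i).
\]
Differences commute with $R$, so
\[
\int\rho|\nabla Rh'|^2\le4\int\rho|\nabla h'|^2\le C\delta^2\int\Bigl(\theta(\rho)\rho|\nabla G|^2+\|G\|_\infty^2\one_{\rho\le M'}\frac{|\nabla\rho|^2+|\nabla\rho_i|^2}\rho\Bigr),
\]
and \eqref{eq:rhofisher} applies. By \eqref{eq:energy},
\[
\int\rho|\nabla Rh''|^2\le\mu\int\rho\bigl(h''Rh''-\tfrac12(Rh'')^2\bigr).
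\]
Here $Rh''$ is bounded and converges in measure, and $\rho h''$ converges weakly in $L^1$. We may therefore pass to the limit on the right. Let $f=1+c_i$, and let $R$ now denote the continuum operator. The limit is at most
\[
\frac\mu2\int\rho^\mu(h'')^2\le C\delta^2\|G\|_\infty^2\,\mu\int\frac{(f-Rf)^2}{Rf}=C\delta^2\|G\|_\infty^2\int f\,\frac{-\Delta Rf}{Rf}\le C\delta^2\|G\|_\infty^2\int|\nabla\sqrt f|^2 .
\]
The equality uses $\int f=\int Rf$, and the last step is Hardy's inequality. This proves \eqref{eq:key}.

From now on we take $\mu=\mu_N\to\infty$. By a diagonal argument we can do this so slowly that the following hold.
\begin{itemize}
\item $R\eta\to c$ in mean, and also in $L^1$ at the times $0$ and $T$.
\item The terms $o(1)$ above still vanish.
\item For all integers $M$ and all $G$ in a countable dense subset of $C^1(\Omega)$, the left-hand side of \eqref{eq:key} is at most $C\delta^2\|G\|_*^2$, where
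\[
\|G\|_*^2=\|G\|_\infty^2+\iint\theta(\sigma)\sigma|\nabla G|^2,\qquad\sigma=\sigma(c).
\]
\end{itemize}

\medskip\noindent\textbf{Step III -- reaction fluxes.}
Let $\varphi$ be continuous and $v\in\mathbb N_0^n$. Apply Lemmas~\ref{lem:form}(d) and \ref{lem:ineq}(iv) to $\varphi\one_{\{\xi(x)=v\}}$. We obtain
\[
\E\iint\varphi\,(v_i+1)\one_{\{\eta=v+e_i\}}-\E\iint\varphi\,(R\eta_i)\one_{\{\eta=v\}}\to0 .
\]
The weak limits $P_v(t,x)$ of $\QQ_N(\eta_t(x)=v)$ thus satisfy $(v_i+1)P_{v+e_i}=c_iP_v$, and they sum to one. Hence they are the Poisson probabilities with means $c(t,x)$.

By \eqref{eq:tail}, the rates $\one_{\rho\le M}k_r^-[\eta]\le C\one_{\rho\le M}\sigma^2$ are asymptotically uniformly integrable. Let $f^N$ be bounded by one, vanish on $\{\rho>M\}$, and converge in mean to a deterministic $f$. Lemma~\ref{lem:ineq}(iii) gives
\[
\limsup_N\E\Sigma_r^\pm(|f^N|)\le A/K+C_{K,M}\iint|f|\qquad\text{for all }K .
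\]
Consequently the measures $\varphi\mapsto\E\Sigma_r^\pm(\varphi\,\theta(\rho))$ have absolutely continuous limits. Approximating $f$ by continuous functions, we find densities $j_r^\pm\ge0$, integrable on each set $\{\sigma(c)\le M\}$, such that
\begin{equation}\label{eq:j}
\E\Sigma_r^\pm(f^N)\to\iint f\,j_r^\pm
\end{equation}
for all such $f^N$. The same two estimates show that inserting $\one_{\sigma\le L}$ in $f^N$ changes the limit by an amount that vanishes as $L\to\infty$. The fluxes of the extra decay and creation tend to zero by Lemma~\ref{lem:ineq}(iii), since $\lambda_N\to0$.

Now use Lemma~\ref{lem:ineq}(i) with the weights $\zeta_{H_i}$ on jumps and $\psi_r^\pm\theta(\rho)\one_{\sigma\le L}$ on reactions. Let $N\to\infty$, using the Poisson limit in the compensators, and then let $L\to\infty$. Optimise over $\psi,H_i,\psi_r^\pm$, and let $M\to\infty$. The result is
\[
\F(c_0)+\iint\sum_i\frac{|J_i+D_i\nabla c_i|^2}{4D_ic_i}+\sum_r\bigl[s(j_r^+|k_r^+)+s(j_r^-|k_r^-)\bigr]\le A .
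\]
With $q_r=j_r^+-j_r^-$ this implies $\F(c_0)+\iint\LL(c,J,q)\le A$. The reversed inequality gives $\F(c_T)+\iint\LL(c,-J,-q)\le A$. Their average is
\begin{equation}\label{eq:upper}
\tfrac12\F(c_0)+\tfrac12\F(c_T)+\iint a(c,J,q)\le A .
\end{equation}

\medskip\noindent\textbf{Step IV -- the continuity equation.}
It remains to prove \eqref{eq:ce}. Let $\theta=\theta(\sigma(c))$ and $u=\theta c$. Lemma~\ref{lem:incr} with $\Lambda=\|G\|_*$, together with Step II, \eqref{eq:J} and \eqref{eq:j}, gives
\begin{equation}\label{eq:approx}
\Bigl|\Bigl[\int Gu_i\Bigr]_0^T-\iint\bigl(u_i\partial_tG+\theta J_i\cdot\nabla G+\theta G(\Gamma q)_i\bigr)\Bigr|\le\epsilon_M\|G\|_* .
\end{equation}
By density this holds for all $G\in C^1(\Omega)$.

We remove the defect by an approximate chain rule, in the manner of \cite{Fischer}. Extend $u$ by $u_0$ for $t<0$ and by $u_T$ for $t>T$, and extend $\varphi$ with compact support. Let $S$ be an even space-time mollifier. Insert $G=S(\varphi\,\partial_ib(Su))$ in \eqref{eq:approx} and sum over $i$. The terms with time derivatives combine to the integral of $b(Su)\partial_t\varphi$ over $\R\times\T^d$.

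We have $u\in L^\infty\cap L^2(0,T;H^1)$, $\theta J\in L^2$ and $\theta q\in L^1$. So we can remove the mollifier, first in time and then in space. This gives \eqref{eq:ce} for $(u,\theta J,\theta q)$, up to an error $\epsilon_M\sum_i\|\varphi\,\partial_ib(u)\|_*$.

Where $u$ lies in the support of $b$, we have $\theta\sigma\le C_b$. On that set,
\[
|\nabla u|^2+|\theta J|^2\le C_b\,a,\qquad|\theta q_r|\le C(a+\theta\sigma\sqrt a)\le C_b(1+a)\quad\text{for exchanges},
\]
by \eqref{eq:C2}. For associations $k_r^-\le C\sigma$. Finiteness of $\iint a$ then makes $k_r^+$, $m_r$ and $q_r$ integrable. So the norms $\|\varphi\,\partial_ib(u)\|_*$ are bounded in $M$, and all integrands are dominated uniformly in $M$. Since $(u,\theta J,\theta q)=(c,J,q)$ on $\{\sigma\le\sqrt M\}$, the limit $M\to\infty$ gives \eqref{eq:ce}. The triple is admissible, and \eqref{eq:upper} yields $\I(c)\le A$. \qed

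\section{The lower bound}\label{sec:lower}

\subsection{Truncation of a path}

Fix an admissible triple. As observed in Step IV, the function
\[
\hat a=a+\sigma+\sum_{\text{associations}}\bigl(k_r^++k_r^-+|q_r|\bigr)
\]
is integrable. The interval $[M_0,M_0^2]$ contains of order $\log M_0$ disjoint dyadic ranges. Hence for every large $M_0$ there is $M\in[M_0,M_0^2]$ with
\begin{equation}\label{eq:pigeon}
\log M\iint_{\{M\le\sigma\le2M\}}\hat a\ \le\ C\iint_{\{\sigma\ge M_0\}}\hat a ,
\end{equation}
and the right-hand side tends to zero as $M_0\to\infty$.

\begin{prop}\label{prop:approx}
For every large $M_0$ there are smooth functions $v,J',q',e$ on $\Omega$ with
\[
\partial_tv+\div J'=\Gamma q'+e,
\]
such that $1/v$ and their $C^4$ norms are bounded by a fixed power of $M_0$. As $M_0\to\infty$, we have $v_t\to c_t$ narrowly and uniformly in $t$, $\ \|e\|_{L^1}\log M_0\to0$, and
\[
\limsup\Bigl[\F(v_0)+\iint\LL(v,J',q')\Bigr]\le\tfrac12\F(c_0)+\tfrac12\F(c_T)+\iint a(c,J,q).
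\]
\end{prop}

\begin{proof}
\textbf{Step I -- truncation.}
Choose $M$ as in \eqref{eq:pigeon}. Let $\chi=\vartheta(\sigma/2M)^2$, write $\chi'$ for its derivative in $\sigma$, and put
\[
u=\chi c,\qquad\tilde J_i=\chi J_i+\chi'c_i\sum_kJ_k,\qquad\tilde q_r=\chi\,q_r\one_{\{|q_r|\le M^{p+1}\}} .
\]
By \eqref{eq:ce} with $b=\chi c_i$, we have $\partial_tu+\div\tilde J=\Gamma\tilde q+\tilde e$, with boundary values $u_0,u_T$, where
\[
\tilde e_i=\nabla\chi\cdot J_i+\nabla(\chi'c_i)\cdot\sum_kJ_k+\chi'c_i\sum_k(\Gamma q)_k+\bigl(\Gamma(\chi q-\tilde q)\bigr)_i .
\]
Exchanges cancel in the third term. So the first three terms are bounded by $C\hat a\one_{\{M\le\sigma\le2M\}}$. Where the last term is nonzero we have $m_r\le CM^p$ and $|q_r|>M^{p+1}$, so that $|q_r|\log M\le Ca$ by \eqref{eq:C2}. With \eqref{eq:pigeon} and dominated convergence,
\begin{equation}\label{eq:e}
\|\tilde e\|_{L^1}\log M\to0 .
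\end{equation}

We claim that $a(u,\tilde J,\tilde q)\le a$ on $\{\sigma\le M\}$, and that $a(u,\tilde J,\tilde q)\le C\hat a$ elsewhere. For the diffusive terms this follows from $|\chi'|^2\le C\chi/M^2$. For an exchange, $k_r^\pm(u)=\chi^2k_r^\pm(c)$, so by the first inequality of \eqref{eq:C1} neither reactive term increases. For an association, $k_r^\pm(u)\le k_r^\pm(c)$, and the second inequality of \eqref{eq:C1} gives
\[
\CC(\chi q_r|m_r(u))\le\chi\,\CC(q_r|m_r(c))+C|q_r|\,\chi|\log\chi|\le C\hat a .
\]
This proves the claim. Hence $\limsup\iint a(u,\tilde J,\tilde q)\le\iint a$.

\medskip\noindent\textbf{Step II -- smoothing.}
Extend $u$ by $u_0$ and $u_T$ outside $[0,T]$, and extend $\tilde J,\tilde q,\tilde e$ by zero. Put $\iota=M^{-p-1}$ and $\ell=M^{-B'}$, where $B'$ is a large constant depending on $p$. Let $S=S_tS_x$ mollify at scale $\ell^3$ in time and $\ell$ in space. Set
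\[
v=Su+\iota,\qquad J'=S\tilde J,\qquad q'=S\tilde q,\qquad e=S\tilde e .
\]
The equation and the polynomial bounds are clear, and \eqref{eq:e} bounds $e$. Since $\sup_t\F(c_t)<\infty$, we have $\sup_t\|u_t-c_t\|_{L^1}\to0$, and therefore $v\to c$.

Both $\nabla u$ and $\tilde J$ are bounded in $L^1(\Omega)$. The equation then gives $\|\partial_tS_xu\|_{L^1}\le C(\ell^{-1}+M^{p+1})$. Hence a translation within the support of the mollifier changes $u$ by at most $CM^{p+1}\ell$ in $L^1(\Omega)$. It follows that
\[
\|\sqrt{k_r^\pm(v)}-\sqrt{k_r^\pm(u)}\|_{L^2}^2\le CM^{p-1}(\iota+M^{p+1}\ell)\to0 .
\]
As $m_r$ is $\frac12$-H\"older, it also follows that $\|Sm_r(u)-m_r(Su)\|_{L^1}\le CM^{2p+1}\ell^{1/2}$. We have $m_r(v)\ge\max(m_r(Su),\iota^p/C)$, so convexity and \eqref{eq:C1} give
\[
\CC(q_r'|m_r(v))\le S\,\CC(\tilde q_r|m_r(u))+CM^{p+1}\iota^{-p}\,|Sm_r(u)-m_r(Su)| .
\]
The last term vanishes in $L^1$ if $B'$ is large. The diffusive terms do not increase, by Jensen's inequality, apart from a contribution $O(M^2\ell/\iota)$ of the extension. Thus $\limsup\iint a(v,J',q')\le\iint a$.

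At time zero the equation gives
\[
\|v_0-\iota-S_xu_0\|_{L^1}\le C\bigl(\ell^{1/2}+\ell^3M^{p+1}+\|\tilde e\|_{L^1}\bigr)=o(1/\log M).
\]
The integrand of $\F$ is $C\log M$-Lipschitz on $[\iota,3M]^n$. Hence $\F(v_0)\le\F(u_0+\iota)+o(1)=\F(c_0)+o(1)$, and likewise at time $T$. Finally, \eqref{eq:La} and the classical chain rule give
\[
\F(v_0)+\iint\LL(v,J',q')=\tfrac12\F(v_0)+\tfrac12\F(v_T)+\iint a(v,J',q')-\tfrac12\iint e\cdot\log\frac v\omega .
\]
The last term vanishes by \eqref{eq:e}.
\end{proof}

\subsection{Following a smooth path}

The paths just constructed will depend on $N$, so we need a quantitative lower bound. A \emph{channel} is one direction of a reaction, including decay and creation. It has a reactant vector $\alpha$, a net change $\gamma$ and a rate constant $\kappa$.

\begin{prop}\label{prop:follow}
There is $\eps>0$, depending only on $p$, with the following property. For each $N$, let $v$, $g$ and channel fluxes $j\ge0$ satisfy
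\[
\partial_tv=D\Delta v-\div g+\sum_{\rm channels}\gamma j .
\]
Suppose that $1/v$, the $C^3$ norms of $v$ and $g$, and the Lipschitz norms of $j$ are at most $N^\eps$. Suppose also that $j=0$ on channels with $\kappa<N^{-A_0}$, that $v$ converges uniformly to a continuous path $c$, and that
\begin{equation}\label{eq:cost}
\limsup_N\Bigl[\F(v_0)+\iint\sum_i\frac{|g_i|^2}{4D_iv_i}+\sum_{\rm channels}s(j|\kappa v^\alpha)\Bigr]\le A<\infty .
\end{equation}
Then $\liminf_NN^{-d}\log\PP(\pi^N\in U)\ge-A$ for every neighbourhood $U$ of $c$.
\end{prop}

\begin{proof}
Constants $C$ in exponents depend only on $p$. Put $\varkappa=1/(8p+8)$ and $L=N^{2\eps}$. Divide $[0,T]$ into windows $[t_k,t_{k+1})$ of length $\tau\asymp N^{-3/2}$. The kernel of the lattice semigroup $e^{tD\Delta}$ is at most $CN^{-1/4}$ for $t\ge\tau$, and its gradient has absolute sum at most $Ct^{-1/2}$.

\medskip\noindent\textbf{Step I -- the controlled process.}
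We define a law $\QQ$. It starts from independent Poisson variables with means $v_0$. On the first window the particles only walk. For $k\ge1$ let
\[
\mathcal G_k=\bigl\{\|e^{\tau D\Delta}\eta_{t_l}-v_{t_l}\|_\infty\le N^{-\varkappa}\ \text{ for all }l\le k-1\bigr\}.
\]
If $\mathcal G_k$ fails, we use the original rates on window $k$. Otherwise we predict the density from the past by
\[
u_t=e^{(t-t_{k-1})D\Delta}\eta_{t_{k-1}},\qquad t_k\le t<t_{k+1},
\]
so that $|u_t-v_t|\le2N^{-\varkappa}$. We then run each channel at the rate
\[
\tilde\jmath=j\,u^{-\alpha}\eta^{\underline\alpha}\one_{\sigma\le L},
\]
and multiply the rate of a jump of species $i$ in the unit direction $\mathbf e$ by
\[
1+\frac{g_i\cdot\mathbf e}{2D_iNu_i}\one_{\sigma\le L}.
\]
This adds the current $\tilde g_i=g_i\eta_iu_i^{-1}\one_{\sigma\le L}$. Both $\tilde\jmath$ and $\tilde g$ are bounded by $N^{C\eps}$.

\medskip\noindent\textbf{Step II -- local statistics.}
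Fix $x$ and a time $t$ in window $k$. Let $\E_k$ be the expectation conditional on the past up to $t_{k-1}$, and work on $\mathcal G_k$. Let $p^i_t$ be the kernel of $e^{tD_i\Delta}$. For $z\in[1,2]^n$ the product
\[
Y_s=\prod_{y,i}\bigl(1+(z_i-1)p^i_{t-s}(y,x)\bigr)^{\eta_{s,i}(y)}
\]
is a martingale for free walks. On $[t_{k-1},t]$ our rates differ from those of free walks by at most $N^{1+C\eps}$ per site. A transition at $y$ changes $Y$ by a relative amount bounded by a constant times the values of $p^i_{t-s}(\cdot,x)$ at $y$ and its neighbours. These bounds have sum $O(1)$ over $y$. Gronwall's inequality therefore gives
\begin{equation}\label{eq:gen}
\E_k\,z^{\eta_t(x)}=Y_{t_{k-1}}\,e^{O(\tau N^{1+C\eps})}=\exp\Bigl(\sum_i(z_i-1)u_{t,i}(x)+O(N^{-1/4+C\eps})\Bigr).
\end{equation}

For $z_i=2$ this shows that $\sigma_t(x)$ has conditional $L^b$ norms at most $C_bN^\eps$, for every $b<\infty$. It also shows that $\{\sigma_t(x)>L\}$ has conditional probability below every power of $1/N$.

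Next take finite differences of \eqref{eq:gen} at $z=1$, of order at most $p$ and with step $N^{-2\varkappa}$. The derivatives of order $p+1$ are $O(N^{C\eps})$ at the points used. Since $2\varkappa(p+1)=\frac14$, we obtain
\begin{equation}\label{eq:mom}
\E_k\bigl[\eta_t(x)^{\underline\alpha}\one_{\sigma\le L}\bigr]=u_t(x)^\alpha+O(N^{-2\varkappa+C\eps})\qquad\text{for }|\alpha|\le p .
\end{equation}
Thus $\E_k\tilde\jmath-j$ and $\E_k\tilde g-g$ are $O(N^{-2\varkappa+C\eps})$.

\medskip\noindent\textbf{Step III -- concentration.}
Fix $k$, $x$ and $i$. Test the evolution of $\eta_i-v_i$ on $[0,t_k]$ against $G_s=p^i_{t_k+\tau-s}(\cdot,x)$, keeping only the windows on which the control is active. On $\mathcal G_k$ this writes $e^{\tau D_i\Delta}\eta_{t_k,i}(x)-v_{t_k,i}(x)$ as a sum of the following terms.
\begin{itemize}
\item The initial fluctuation and the jump martingale. Their increments are $O(N^{-1/4})$. We have $\sum_yG_s^2\le CN^{-1/4}$ and $\int_0^{t_k}\sum_y|\nabla G_s|^2ds\le CN^{-1/4}$. By Step II and the Burkholder--Rosenthal inequality, their $L^b$ norms are at most $C_bN^{-1/8+C\eps}$.
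\item The discretisation errors and the flux omitted on the first window. These are $O(N^{C\eps}\sqrt\tau)$.
\item The integral of $\sum_y\bigl[G_s\sum\gamma_i(\tilde\jmath-j)+\nabla G_s\cdot(\tilde g_i-g_i)\bigr]$ over the later windows. On window $l$, subtract its $\E_l$-expectation. By \eqref{eq:mom} these expectations add up to $O(N^{-2\varkappa+C\eps})$. The remainders are martingale differences along the even and along the odd windows. The $l$-th is bounded by $N^{C\eps}\tau(1+(t_k-t_l)^{-1/2})$, so their sum has $L^b$ norm at most $C_bN^{C\eps}\sqrt{\tau\log N}$.
\end{itemize}
For small $\eps$ the total has $L^b$ norm at most $C_bN^{-3\varkappa/2}$. Markov's inequality with large $b$, and a union bound over $k,x,i$, give $\QQ(\bigcap_k\mathcal G_k)\to1$.

\medskip\noindent\textbf{Step IV -- entropy.}
The relative entropy $\mathcal H(\QQ|\PP)$ is the initial entropy plus the expected time integral of $\sum s(\text{new rate}\,|\,\text{old rate})$. On an active window a channel contributes, per site,
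\[
u^{-\alpha}\eta^{\underline\alpha}\one_{\sigma\le L}\,s(j|\kappa u^\alpha)+\kappa\,\eta^{\underline\alpha}\one_{\sigma>L}.
\]
The jumps of species $i$ contribute $\eta_i\one_{\sigma\le L}|g_i|^2/(4D_iu_i^2)+O(N^{C\eps-1})$. By Step II and $|u-v|\le2N^{-\varkappa}$, their conditional expectations equal the integrands in \eqref{eq:cost} up to $O(N^{-\varkappa+C\eps}\log N)$. The first window contributes $O(\tau N^{C\eps})$ per site, and inactive windows contribute nothing. The polynomial bounds let us replace lattice sums by integrals. Hence $\limsup N^{-d}\mathcal H(\QQ|\PP)\le A$.

By Step III, $\pi^N$ is close to $c$ at the times $t_k$. By Lemma~\ref{lem:tight} and the entropy inequality it is close at all times, with $\QQ$-probability tending to one. The conclusion follows from
\[
\log\PP(\pi^N\in U)\ge-\frac{\mathcal H(\QQ|\PP)+\log2}{\QQ(\pi^N\in U)}.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}

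Let $(c,J,q)$ be admissible. Apply Proposition~\ref{prop:approx} with $M_0=N^{\eps'}$, where $\eps'$ is so small that all the bounds in Proposition~\ref{prop:follow} will hold. Put $g=J'+D\nabla v$. Give reaction $r$ the one-way fluxes $\frac12\bigl(\sqrt{(q_r')^2+4m_r(v)^2}\pm q_r'\bigr)$. Their cost, together with that of $g$, is $\iint\LL(v,J',q')$.

It remains to supply the source $e$. If the $\gamma_r$ span $\R^n$, write $e=\Gamma q^e$ using a fixed linear right inverse. Add the positive and negative parts of $q_r^e$ to the two directions of reaction $r$. Otherwise $\lambda_N\ge N^{-A_0}$, and we give the creation and decay of species $i$ the fluxes $(e_i)_+$ and $(e_i)_-$.

In both cases all fluxes are at most $N$, and the rates $\kappa v^\alpha$ of the channels used are at least a fixed negative power of $N$. Since $\partial_js(j|k)=\log(j/k)$, the cost increases by at most
\[
C\|e\|_{L^1}\log N+C\lambda_N\to0 .
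\]
So \eqref{eq:cost} holds with $A=\frac12\F(c_0)+\frac12\F(c_T)+\iint a$. We apply Proposition~\ref{prop:follow} and take the infimum over $(J,q)$. This proves the lower bound with rate $\I$, and completes the proof of Theorem~\ref{theo:main}. \qed

\subsection{Proof of Proposition~\ref{prop:chain}}

Let $f$ be the integrand of $\F$, and let $M$ and $\chi$ be as in the proof of Proposition~\ref{prop:approx}. Use \eqref{eq:ce} with $\varphi=1$ and $b=\chi f(c+\iota)$, where $0<\iota\le1$. On $\{\sigma\le2M\}$ we have $f\le CM\log M$ and $\sqrt{c_i}\,|\log(c_i+\iota)|\le C\sqrt M\log M$. Exchanges leave $\sigma$ unchanged. So the terms with a derivative of $\chi$ are bounded by $C\log M$ times the integral of $\hat a$ over $\{M\le\sigma\le2M\}$. The remaining terms are
\[
\iint\chi\Bigl(\sum_i\frac{J_i\cdot\nabla c_i}{c_i+\iota}+\sum_rq_r\,\gamma_r\cdot\log\frac{c+\iota}\omega\Bigr).
\]
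On the support of $\chi$, the factor multiplying $q_r$ is at most $C_M+C\log_+(1/m_r)$. By \eqref{eq:C2}, $|q_r|\log_+(1/m_r)\le a+1$. We may therefore let $\iota\to0$.

By \eqref{eq:La} the limiting bracket equals $2(\LL-a)$, and it is bounded by $2a$ in absolute value. Letting $M\to\infty$ along \eqref{eq:pigeon} gives $\F(c_T)-\F(c_0)=2\iint(\LL-a)$. \qed

\section{Discussion}\label{sec:discussion}

Theorem~\ref{theo:main} extends the link found in \cite{PRV} from independent particles to nonlinear chemistry, including birth in the reversible form $X\rightleftharpoons2X$. The free energy, the Wasserstein dissipation and the cosh dissipation all come from one large-deviation principle. The critical exponent $1+2/d$ does not limit this principle. It only forces the continuity equation to be renormalised.

Two restrictions remain, and we do not know whether either is necessary.

The first is condition (D). For a network with conservation laws and $\lambda_N=0$, we have proved the upper bound but not the full lower bound. The lower bound does hold at every bounded path, since the source $e$ then has the form $\Gamma q^e$ and can be carried by the reactions themselves. For unbounded paths, the truncated mass would have to be stored somewhere without reacting with the rest. A decay rate $N^{-A_0}$ avoids this. It is invisible in typical behaviour when $A_0>d$, but it might still matter at the exponential scale.

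The second concerns reactions with at least two molecules on one side and at least three on the other. Our truncation multiplies all densities by a common factor. For an exchange, this preserves chemical equilibrium and does not raise the cost of the flux. For an association, the rates are integrable and their loss is cheap. In general neither property holds, and a different truncation is needed.

\appendix
\section{A trace inequality on the lattice}

Let $B_\mu$ be the kernel of $(\mu-\Delta)^{-1/2}$ on $\R^d$. We use the following theorem of Maz'ya and Verbitsky \cite{MV}. If a positive measure $\lambda$ on $\R^d$ satisfies $\int\phi^2d\lambda\le K\int(\mu\phi^2+|\nabla\phi|^2)$ for all $\phi\in C_c^\infty$, then
\[
\int\phi^2(B_\mu*\lambda)^2\,dx\le C_dK^2\int(\mu\phi^2+|\nabla\phi|^2)\qquad\text{for all }\phi\in C_c^\infty .
\]
It is stated there for $\mu=1$, and the general case follows by dilation.

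\begin{lem}\label{lem:MV}
Let $1\le\mu\le N^2$, and let $f$ be a function on the lattice torus with $|f|\le K(\mu-\Delta)$. Then $|\nabla(\mu-\Delta)^{-1}f|^2\le CK^2(\mu-\Delta)$, where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Extend $|f|$ to a periodic function $\lambda$ on $\R^d$ that is constant on lattice cells. For $\phi\in C_c^\infty(\R^d)$, let $(\phi^N_x)^2$ be the sum of the averages of $\phi^2$ over all periodic copies of the cell of $x$. Then $\int\lambda\phi^2=\int|f|(\phi^N)^2$ and $\int(\phi^N)^2=\int\phi^2$. The triangle inequality gives $\int|\nabla\phi^N|^2\le\int|\nabla\phi|^2$. Hence $\lambda\le K(\mu-\Delta)$ on $\R^d$.

The kernel of simple random walk on $\mathbb Z^d$ satisfies the standard gradient bound
\[
|p_t(x+\mathbf e)-p_t(x)|\le C(1+t)^{-(d+1)/2}\exp\bigl(-c_1|x|^2/(1+t+|x|)\bigr).
\]
Integrate it against $e^{-\mu t/N^2}$ and compare with
\[
B_\mu(z)=C\int_0^\infty t^{-(d+1)/2}e^{-\mu t-|z|^2/4t}\,dt .
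\]
For $t\ge1+|x|$ the integrands compare after a dilation of $t$. The remaining times contribute a term exponentially small in $|x|$, which is also dominated because $\mu\le N^2$. We obtain a constant $c_2\in(0,1)$ such that
\[
|\nabla(\mu-\Delta)^{-1}f|(x)\le C\,(B_{c_2\mu}*\lambda)(x')\qquad\text{for all $x'$ in the cell of $x$.}
\]
Apply the theorem of Maz'ya and Verbitsky with $c_2\mu$ in place of $\mu$. As test function take the multilinear interpolant of the modulus of a lattice function, multiplied by a fixed cutoff that equals one on a period.
\end{proof}

\end{document}
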